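# Intrinsic freeness for random matrices with independent columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=B+\sum_i x_ix_i^*$, where the $x_i$ are independent bounded random vectors with arbitrary laws. We show that the expected number of eigenvalues of $H$ at distance more than $\delta$ from the free-probability prediction is at most a dimension-free constant times the $q$-th moment of the pairwise coherences of the $x_i$, summed over pairs. We also give an exact formula for the number of eigenvalues above a gap. Neither result assumes independent coordinates, concentration of quadratic forms, or small summands. Three consequences follow: a Bai–Yin theorem for dependent coordinates under a sharp fourth-moment condition, exact separation for signal-plus-noise matrices with dependent noise, and convergence of both spectral edges for random subsets of incoherent tight frames.

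## 1. The problem and previous results

Liu, Liu, Pan, Zhang and Zhang [1] study $X=A+\Sigma^{1/2}W$, where $W$ has independent entries and $A$ has rank $O(n^{1/3})$. They find the limits of the spiked singular values and vectors, and use exact separation to count clusters. The underlying question is more general. *Given only that the columns of $X$ are independent, where are all the eigenvalues of $XX^*$, and how many lie between two gaps?* The best previous answers are as follows.

* **Independent entries.** The edges were found in [2], and absence of outliers and exact separation in [3]. See [4] for noncentral models.
* **Dependent coordinates.** Chafaï and Tikhomirov [5] obtain the edges for isotropic columns, assuming tail bounds for the norms of all orthogonal projections. They ask about general covariances and information-plus-noise models. Optimal local laws are proved in [6] when every quadratic form concentrates at the optimal rate. Under moment bounds on one-dimensional marginals, the deviation of the edges is known up to a constant factor [7].
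* **General sums.** Intrinsic freeness [8] compares a Gaussian matrix with a free operator, and universality [9] extends this to sums of *small* independent summands. When dimension and sample size are comparable, the summands $x_ix_i^*$ are not small.
* **Frames.** Random subsets of suitable deterministic frames have Wachter's law as their limiting spectral distribution [10, 11]. Convergence of the extreme eigenvalues is posed as an open problem by Kunisky [11, Problems 2 and 5], following Farrell and Magsino–Mixon–Parshall.

We show that near-orthogonality of distinct columns suffices. To my knowledge, Theorems 1–3 and Corollaries 4–6 are new.

## 2. Results

We write $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms, and $n_\pm$ for the number of positive or negative eigenvalues. Constants $C,c>0$ are absolute unless stated otherwise.

### 2.1 The general theorems

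Let $B$ be a deterministic Hermitian $d\times d$ matrix. Let $Z_1,\dots,Z_n$ be independent positive semidefinite random matrices with means $\bar Z_i$. Put $H=B+\sum_iZ_i$, and normalize so that
$$\|B\|\le1,\qquad \operatorname{Tr}Z_i\le1,\qquad \Big\|\sum_i\bar Z_i\Big\|\le1.\tag{A}$$

The *free model* replaces independence by freeness. Let $\mathcal K_i$ be the space of mean-zero square-integrable functions of $Z_i$, and set
$$\mathcal F=\mathbb C\oplus\bigoplus_{k\ge1}\ \bigoplus_{i_1\ne i_2\ne\cdots\ne i_k}\mathcal K_{i_1}\otimes\cdots\otimes\mathcal K_{i_k}.$$
The sum runs over words whose consecutive letters differ. For each $i$, the space $\mathcal F$ is the tensor product of $\mathbb C\oplus\mathcal K_i$ with the span of the words not beginning with $i$. Let $\mathbf Z_i$ act on $\mathbb C^d\otimes\mathcal F$ as multiplication by $Z_i$ on $\mathbb C^d\otimes(\mathbb C\oplus\mathcal K_i)$. Put $\mathbf H=B+\sum_i\mathbf Z_i$.

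Call $\mathbb C^d\otimes\mathbb C$ the *root*. Let $\mathbf H^\perp$ be the compression of $\mathbf H$ to the orthogonal complement of the root, and define
$$\mathfrak S=\operatorname{sp}\mathbf H\cup\operatorname{sp}\mathbf H^\perp .$$
This set has the same minimum and maximum as $\operatorname{sp}\mathbf H$. It lies within $\sqrt\kappa$ of $\operatorname{sp}\mathbf H$, where $\kappa=\max_i\|\bar Z_i\|$ (Section 3).

Let $M(z)$ be the compression of $(\mathbf H-z)^{-1}$ to the root. Define the *coherences*
$$\Theta_q=\sup_{\operatorname{Re}z\le-2}\sum_{i\ne j}\mathbb E\|Z_i^{1/2}M(z)Z_j^{1/2}\|^q,\qquad
\bar\Theta_q=\sup_{\|Y\|\le1}\sum_{i\ne j}\mathbb E\|Z_i^{1/2}YZ_j^{1/2}\|^q,$$
where $Y$ is deterministic. Then $\Theta_q\le\bar\Theta_q$. For $Z_i=x_ix_i^*$ we have $\|Z_i^{1/2}YZ_j^{1/2}\|=|x_i^*Yx_j|$.

**Theorem 1 (outlier inequality).** Under (A), for all $q\ge2$ and $0<\delta\le1$,
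$$\mathbb E\,\#\{k:\operatorname{dist}(\lambda_k(H),\mathfrak S)>\delta\}\le (q/\delta)^{Cq/\delta^2}\,\Theta_q .$$

For example, suppose $B=0$ and $\|Z_i\|\le\rho$. Then the right side bounds $\mathbb P(\|H\|>(1+\sqrt\rho)^2+\delta)$. So the Marcus–Spielman–Srivastava bound [12], which holds with positive probability for general vectors, holds up to $\delta$ with high probability for incoherent ones.

The compression of $(\mathbf H-z)^{-1}$ to $\mathbb C^d\otimes(\mathbb C\oplus\mathcal K_i)$ is multiplication by a matrix $m_i(z)$ that depends only on $Z_i$ (Section 3).

**Theorem 2 (exact separation).** Assume (A), and let $\lambda\in\mathbb R$ satisfy $\operatorname{dist}(\lambda,\mathfrak S)\ge\delta$. With probability at least $1-C(q,\delta)\bar\Theta_q$,
$$n_+(H-\lambda)=n_+(M(\lambda))+\sum_i\big[n_+(m_i(\lambda))-n_+(M(\lambda))\big].$$

### 2.2 Data matrices

From here on, asymptotic statements concern triangular arrays with $n\to\infty$. Let $H=B+\sum_ix_ix_i^*$ with independent $x_i\in\mathbb C^d$. Assume that for fixed $K$ and $q\ge2$,
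$$\|B\|,\ |x_i|,\ \Big\|\sum_i\mathbb Ex_ix_i^*\Big\|\le K,\qquad \sup_{|u|=1}\sum_i\mathbb E|u^*x_i|^q=o(1/n).\tag{W}$$
Suppose $x_i=X_i/\sqrt n$ is bounded and the variables $|u^*X_i|^4$ are uniformly integrable over $n$, $i$ and unit $u$. Then the last condition holds with $q=5$, because $n^2|u^*x_i|^5\le|u^*X_i|^4\min(K,|u^*X_i|/\sqrt n)$.

**Theorem 3.** Assume (W). Let $\lambda\in[-K,K]$, and let $M_0$ be a deterministic Hermitian matrix with $\|M_0^{\pm1}\|\le K$ and $|1+x_i^*M_0x_i|\ge1/K$ almost surely. Put $t_i=x_ix_i^*/(1+x_i^*M_0x_i)$. Suppose that, for some deterministic $P$ with $1/K\preceq P\preceq K$,
$$\Big\|M_0^{-1}-\Big(B-\lambda+\sum_i\mathbb Et_i\Big)\Big\|\to0,\qquad \sum_i\mathbb E\,t_iM_0PM_0t_i\preceq(1-1/K)P.\tag{1}$$
Then there is a fixed $\epsilon>0$ such that, with probability tending to one, $H$ has no eigenvalue in $[\lambda-\epsilon,\lambda+\epsilon]$ and
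$$n_+(H-\lambda)=n_+(M_0)+\#\{i:1+x_i^*M_0x_i<0\}.$$
Moreover $u^*((H-\lambda)^{-1}-M_0)v\to0$ in probability for deterministic unit vectors $u,v$.

The quadratic forms $x_i^*M_0x_i$ need not concentrate.

**Corollary 4 (Bai–Yin for dependent coordinates).** Let $X_1,\dots,X_n$ be i.i.d. copies of $X\in\mathbb C^d$, with $\mathbb EXX^*=1$ and $d/n\to y\in(0,\infty)$. Assume that the variables $|u^*X|^4$, $|u|=1$, are uniformly integrable, and that $|X|^2/d\to1$ in probability. Let $H=\frac1n\sum_iX_iX_i^*$.

1. If $y<1$, then $\lambda_{\min}(H)\to(1-\sqrt y)^2$ in probability.
2. $\lambda_{\max}(H)\to(1+\sqrt y)^2$ in probability **if and only if** $\max_i|X_i|^2/n\le y+\sqrt y+o_{\mathbb P}(1)$.

Uniform integrability cannot be weakened to bounded fourth moments. For prime $d$, let $X/\sqrt d$ be uniform on the $d(d+1)$ vectors of a complete set of mutually unbiased bases. Then $\mathbb E|u^*X|^4\le2$. For $n=\lfloor d/6\rfloor$, a column is repeated with probability bounded away from zero. On that event $\lambda_{\max}\ge12>(1+\sqrt6)^2$.

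**Corollary 5 (signal plus dependent noise).** Let $X=A+n^{-1/2}[w_1,\dots,w_n]$ with $d=O(n)$, and fix $c>0$. Suppose $\|A\|=O(1)$ and the columns of $A$ have norm at most $n^{-c}$. Let the $w_i$ be independent and centered, with covariance $\Sigma$ and with $|u^*w_i|^4$ uniformly integrable. Put
$$\Sigma_A=AA^*+\Sigma,\qquad\varphi(\gamma)=\gamma\big(1+\tfrac1n\operatorname{Tr}\Sigma_A(\gamma-\Sigma_A)^{-1}\big).$$
Let $\gamma\in[c,1/c]$ satisfy $\operatorname{dist}(\gamma,\operatorname{sp}\Sigma_A)\ge c$ and $\varphi'(\gamma)\ge c$. Assume that for $k=1,2$,
$$\max_i\tfrac1n\big|w_i^*(\Sigma_A-\gamma)^{-k}w_i-\operatorname{Tr}\Sigma(\Sigma_A-\gamma)^{-k}\big|\to0\quad\text{in probability}.\tag{2}$$
Put $\lambda=\varphi(\gamma)$. With probability tending to one, $XX^*$ has no eigenvalue within a fixed distance of $\lambda$, and it has as many eigenvalues above $\lambda$ as $\Sigma_A$ has above $\gamma$. For deterministic unit vectors $u,v,b$ with $\|b\|_\infty\le n^{-c}$,
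$$u^*(XX^*-\lambda)^{-1}v=\tfrac\gamma\lambda\,u^*(\Sigma_A-\gamma)^{-1}v+o_{\mathbb P}(1),$$
$$b^*(X^*X-\lambda)^{-1}b=\tfrac1\gamma\big(b^*A^*(\Sigma_A-\gamma)^{-1}Ab-1\big)+o_{\mathbb P}(1).$$

These are the exact separation property and the two deterministic equivalents on which [1] rests. Here the rank of $A$ is unrestricted, and independence of the entries is replaced by a condition on two quadratic forms.

### 2.3 Frames

**Corollary 6.** Let $v_1,\dots,v_n\in\mathbb C^d$ satisfy $\sum_iv_iv_i^*=1$ and $|v_i|^2=d/n\to\beta\in(0,1)$. Suppose that $\mu=\max_{i\ne j}|v_i^*v_j|$ decays faster than every power of $1/\log n$. Let $H=\sum_i\xi_iv_iv_i^*$, with $\xi_i$ i.i.d. Bernoulli$(\alpha)$ and $0<\alpha<1$. Then the largest and smallest of the eigenvalues of $H$ lying in $(0,1)$ converge in probability to
$$r_\pm=\big(\sqrt{\alpha(1-\beta)}\pm\sqrt{\beta(1-\alpha)}\big)^2 .$$

This covers equiangular tight frames, including the Paley frames. It also covers random submatrices of Fourier and Hadamard matrices: condition on the chosen rows, for which Hoeffding's inequality gives $\mu=O(\sqrt{\log n/n})$ with high probability. For all these ensembles it answers the two problems from [11].

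**Scope.** The results locate eigenvalues to accuracy $o(1)$. They do not give the local-scale precision that [6] obtains under stronger hypotheses. Unlike [1], Corollary 5 requires short signal columns, as in mixture models, and gives no rate.

**Method.** We write $\mathbb E\operatorname{Tr}(H-z)^{-1}-\operatorname{Tr}M(z)$ exactly as a sum of products of two local errors. An outlier must be a pole of one factor, and the other factor is small. This bounds the number of outliers in terms of itself.

Several tools are borrowed. The subordination formulas, known in physics as the coherent potential approximation, are from [13]. Counting outliers with smooth test functions follows [14]. The moment bound uses exchangeable pairs as in [15]. The factorization in Section 8 is in the spirit of [16].

## 3. The free model

Let $Q_i$ project onto the words beginning with $i$, and let $P_i=1-Q_i$. The $Q_i$ are mutually orthogonal, and $P_i\mathbf Z_i^kP_i=(\mathbb EZ_i^k)P_i$. Hence
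$$\sum_i\mathbf Z_i=\sum_i\bar Z_iP_i+\sum_iQ_i\mathbf Z_iP_i+\sum_iP_i\mathbf Z_iQ_i+\sum_iQ_i\mathbf Z_iQ_i.\tag{3}$$
If $\|Z_i\|\le\rho$, the four terms have norms at most $1,\sqrt\rho,\sqrt\rho,\rho$. So $0\preceq\sum_i\mathbf Z_i\preceq(1+\sqrt\rho)^2$, and in particular $\mathfrak S\subset[-1,5]$.

Call the span of the words *ending* with $j$ the $j$-th branch. Since $\mathbf H$ changes only the beginning of a word, $\mathbf H^\perp=\bigoplus_j\mathbf H_j$ is block diagonal over the branches. Branch $j$ is coupled to its complement only by the map $b_j:u\mapsto(Z_j-\bar Z_j)u$ from the root, and $b_j^*b_j\preceq\bar Z_j$. Deleting this coupling changes $\mathbf H$ by at most $\sqrt\kappa$. So $\operatorname{sp}\mathbf H_j$ lies within $\sqrt\kappa$ of $\operatorname{sp}\mathbf H$.

Let $D=\operatorname{dist}(z,\mathfrak S)>0$, and define
$$S_j(z)=\bar Z_j-b_j^*(\mathbf H_j-z)^{-1}b_j,\qquad V_j=Z_j-S_j.$$
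Every partial sum of the $S_j$ has norm at most $1+1/D$.

For $I\subset[n]$, let $\mathcal F_I$ be spanned by the words with letters in $I$. Every other word is uniquely a word ending in some $j\notin I$, followed by a word of $\mathcal F_I$. On the corresponding subspace, $\mathbf H$ compresses to $\mathbf H_j\otimes1$. That subspace is coupled only to $\mathbb C^d\otimes\mathcal F_I$, through $b_j\otimes1$. By the Schur complement formula, the compression of $(\mathbf H-z)^{-1}$ to $\mathbb C^d\otimes\mathcal F_I$ is
$$\Big(B+\sum_{i\in I}\mathbf Z_i+\sum_{j\notin I}S_j(z)-z\Big)^{-1}.\tag{4}$$
Taking $I=\emptyset$ and $I=\{i\}$ gives
$$M^{-1}=B-z+\sum_jS_j,\qquad m_i=(M^{-1}+V_i)^{-1},\qquad\mathbb Em_i=M,\qquad\|M\|,\|m_i\|\le1/D.\tag{5}$$
By continuity, the bound on $m_i$ holds for every value of $Z_i$ in the support of its law.

Fix such a value. Delete branch $i$ from $\mathbf H$ and add $Z_i-\bar Z_i$ to the root block. The root compression of the resolvent of the resulting self-adjoint operator is $m_i$. Thus
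$$m_i(z)=\int\frac{\nu_i(d\omega)}{\omega-z}$$
for a positive matrix-valued measure $\nu_i$ of total mass $1$. It is supported on $\mathfrak S$, because $m_i$ is holomorphic elsewhere.

**Resampling.** Let $Z_i'$ be independent copies of the $Z_i$. Put
$$G=(H-z)^{-1},\qquad R_i=G-m_i,\qquad W_i=Z_i-Z_i',\qquad U_i=(Z_i+Z_i'+\bar Z_i)^{1/2}.$$
Then $\|U_i\|_2^2\le3$. Exchanging $Z_i$ with $Z_i'$ preserves the joint law and fixes every $U_j$. It turns $G,V_i,m_i,R_i$ into $G^{(i)},V_i',m_i',R_i'$.

Call a matrix *$i$-local with bound $K$* if it equals $U_iaU_i$ with $\|a\|\le K$. We take $a$ supported on the range of $U_i$, which makes it unique. Each of $Z_i,Z_i',\bar Z_i,b_i^*b_i$ is at most $U_i^2$. Hence $W_i$ is $i$-local with bound $1$, the matrices $V_i,V_i'$ with bound $2+1/D$, and $\dot S_i=dS_i/dz$ with bound $D^{-2}$.

## 4. An exact identity

**Lemma 7.** Let $L=M^{-1}\dot M$ and $J_i=\dot S_i-LV_i$. For nonreal $z$,
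$$\operatorname{Tr}M-\mathbb E\operatorname{Tr}G=\sum_i\mathbb E\operatorname{Tr}\big[J_i(1-m_iW_i)\,R_i'\,W_i\,R_i\big].\tag{6}$$

*Proof.* By (5), $\sum_iV_i=H-z-M^{-1}$ and $\sum_i\dot S_i=1-LM^{-1}$. Hence $\sum_iJ_i=1-L(H-z)$, and so
$$\sum_i\operatorname{Tr}J_iG=\operatorname{Tr}G-\operatorname{Tr}L.$$
Also $\mathbb EV_im_i=1-M^{-1}\mathbb Em_i=0$, which gives $\sum_i\mathbb E\operatorname{Tr}J_im_i=\operatorname{Tr}M-\operatorname{Tr}L$. Subtracting,
$$\mathbb E\operatorname{Tr}G-\operatorname{Tr}M=\sum_i\mathbb E\operatorname{Tr}J_iR_i.$$

Drop the index $i$. Differentiating $m=(M^{-1}+V)^{-1}$ gives $\dot m=m(LM^{-1}+\dot S)m=mJm+mL$. Since $\mathbb E\dot m=\dot M=ML$, we get $\mathbb E[mJm]=0$.

Next, $m^{-1}-G^{-1}$ does not depend on $Z_i$. Therefore $m^{-1}RG^{-1}=(m')^{-1}R'(G^{(i)})^{-1}$, which rearranges to
$$R=(1-mW)R'(1-WG)=(1-mW)R'(1-Wm)-(1-mW)R'WR.$$
The first term contributes $\mathbb E\operatorname{Tr}[mJm\,(m')^{-1}R'(m')^{-1}]$ to $\mathbb E\operatorname{Tr}JR$. This vanishes, because $m'$ and $R'$ are independent of $Z_i$. The second term gives (6). ∎

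## 5. The local errors are small

Let $z_0\ge100$ be a sufficiently large absolute constant. Put $\varepsilon=1/z_0$ and $\Gamma=\{z:|z+z_0|=1\}$.

**Lemma 8.** For $z\in\Gamma$ and deterministic $Y$ with $\|Y\|\le1$,
$$\sum_i\mathbb E\|U_iR_iYU_i\|_2^{2q}\le(Cq)^q\,\Theta_q.$$

*Proof.* Constants in this proof do not depend on $z_0$. All the resolvents, as well as $M$ and $m_j$, have norm at most $2\varepsilon$. Since $G=M-M\sum_jV_jG$ and $(1+MV_i)m_i=M$,
$$F_i:=U_i(1+MV_i)R_iYU_i=-\sum_{j\ne i}U_iMV_jGYU_i.\tag{7}$$
By locality, $\|F_i\|_2$ is within a factor $2$ of $\|U_iR_iYU_i\|_2$. Put $\mathcal X=\sup_Y(\sum_i\mathbb E\|F_i\|_2^{2q})^{1/2q}$, which is finite. For $i\ne j$ define
$$\mu_{ij}=\|U_iMU_j\|,\qquad g_{ij}=\|U_jGYU_i\|_2,\qquad e_j=\|U_jR_j'U_j\|_2.$$
All three are at most $1$. Let $\mathbb E'$ integrate out the $Z_j'$ with $j\ne i$, on which $F_i$ does not depend. We have
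$$\sum_{i\ne j}\mathbb E\mu_{ij}^q\le3^q\Theta_q,\qquad\mathbb E'\sum_{j\ne i}g_{ij}^2\le3\|G^*(H+3)G\|\le C\varepsilon.\tag{8}$$
The first bound follows by splitting $U_i^2$ and $U_j^2$ into three terms each and applying Jensen's inequality. The second uses $\sum_j(Z_j+2\bar Z_j)\preceq H+3$.

Let $T_j=V_j(1+MV_j)^{-1}=V_j-V_jm_jV_j$. This matrix is $j$-local with bound $C$, and $\mathbb ET_j=\mathbb E[V_jm_j]M^{-1}=0$. The resolvent identity gives $G^{(j)}-R_j'W_jG=m_j'm_j^{-1}G$. Hence
$$V_jG=T_j(1+MV_j')G^{(j)}-T_j(1+MV_j')R_j'W_jG.\tag{9}$$
Write $\|F_i\|_2^{2q}=\langle\phi(F_i),F_i\rangle$, where $\phi(F)=\|F\|_2^{2q-2}F$. Substitute (7) and (9) in the second slot. We bound the two resulting sums.

*First sum.* The matrix $U_iMT_j(1+MV_j')G^{(j)}YU_i$ has mean zero in $Z_j$. So we may subtract $\phi(F_i^{(j)})$ from $\phi(F_i)$, where $F_i^{(j)}$ is $F_i$ after the $j$-th exchange. The identity $G^{(j)}-G=G^{(j)}W_jG$ shows three things:

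* the exchange alters $g_{ij}$ by at most a factor $2$;
* $\|F_i-F_i^{(j)}\|_2\le Cg_{ij}$;
* the mean-zero matrix has Hilbert–Schmidt norm at most $C\mu_{ij}g_{ij}$.

The derivative of $\phi$ at $F$ has norm at most $2q\|F\|_2^{2q-2}$. By exchangeability, the first sum is therefore at most
$$Cq\sum_{i\ne j}\mathbb E\big[\|F_i\|_2^{2q-2}\mu_{ij}g_{ij}^2\big]\le Cq\,\mathcal X^{2q-2}\,\Theta_q^{1/q}.$$
Here we used Hölder's inequality with weights $g_{ij}^2$, and then (8).

*Second sum.* It is at most $C\sum_{i\ne j}\mathbb E[\|F_i\|_2^{2q-1}\mu_{ij}e_jg_{ij}]$. Put $\sigma_i=\sum_{j\ne i}\mu_{ij}^2e_j^2$. Apply Cauchy–Schwarz in $j$, then Hölder's inequality, then Jensen's inequality for $\mathbb E'$ together with (8). This gives the bound
$$C\sqrt\varepsilon\,\mathcal X^{2q-1}\Big(\sum_i\mathbb E\sigma_i^q\Big)^{1/2q}.$$
Let $r_i=\sum_{j\ne i}\mu_{ij}^2$ and $\tilde r_j=\sum_{i\ne j}\mu_{ij}^2$. If $r_i\le1$, then $\sigma_i^q\le\sum_j\mu_{ij}^2e_j^{2q}$ by Jensen's inequality. Thus
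$$\sum_i\sigma_i^q\le\sum_je_j^{2q}+\sum_ir_i^q1_{r_i>1}+\sum_j\tilde r_j^{\,q}1_{\tilde r_j>1}.$$
Let $\mathbb E_i$ denote expectation given $(Z_i,Z_i')$. Under it, the terms of $r_i$ are independent, with total mean at most $C\varepsilon^2\le1/2$. Rosenthal's inequality, followed by Jensen's inequality with weights $\mu_{ij}^2$, gives
$$\mathbb E_i\,r_i^q1_{r_i>1}\le(Cq)^q\Big[\Big(\sum_j\mathbb E_i\mu_{ij}^4\Big)^{q/2}+\sum_j\mathbb E_i\mu_{ij}^{2q}\Big]\le2(Cq)^q\sum_j\mathbb E_i\mu_{ij}^q.$$
The same holds for $\tilde r_j$. By exchangeability, $\sum_j\mathbb Ee_j^{2q}\le(2\mathcal X)^{2q}$.

Altogether,
$$\mathcal X^{2q}\le Cq\,\mathcal X^{2q-2}\Theta_q^{1/q}+C\sqrt\varepsilon\,\mathcal X^{2q-1}\big(\mathcal X+\sqrt q\,\Theta_q^{1/2q}\big).$$
For large $z_0$ this yields $\mathcal X\le C\sqrt q\,\Theta_q^{1/2q}$. ∎

Fix this $z_0$. For deterministic $Y$ with $\|Y\|\le1$, let $\Delta_i=\Delta_i(Y)$ be the average over $\Gamma$ of $\|U_iR_iU_i\|_2+\|U_iR_iYU_i\|_2$. Then $\Delta_i\le1$ and
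$$\sum_i\mathbb E\Delta_i^{2q}\le(Cq)^q\Theta_q=:\Theta'.\tag{10}$$
Let $\Pi_s$ be the spectral projection of $H$ onto $\{\omega:\operatorname{dist}(\omega,\mathfrak S)>s\}$.

**Lemma 9.** With $\theta=c\delta^2$, the following bounds hold almost surely.

(a) If $z\notin\mathbb R$, $|z|\le10$ and $\operatorname{dist}(z,\mathfrak S)\ge\delta/2$, then $\|U_iR_i(z)YU_i\|_2\le C\Delta_i^\theta/|\operatorname{Im}z|$.

(b) $\|U_i\Pi_{\delta/2}\|\le C\Delta_i^\theta$.

*Proof.* Let $t=1/(\omega+z_0)$ for $\omega\ge-1$. The Taylor coefficients of $R_i$ at $-z_0$ are $t(H)^k-\int t^k\,d\nu_i$ for $k\ge1$. Let $f$ be a polynomial in $t$, and let $|f|$ be the sum of the moduli of its coefficients. Cauchy's formula gives
$$\Big\|U_i\Big(f(H)-\int f\,d\nu_i\Big)YU_i\Big\|_2\le|f|\,\Delta_i,\tag{11}$$
and likewise with $1$ in place of $Y$.

(a) Put $h=(\omega-z)t=1-(z+z_0)t$ and $g=1-h\bar h$. Then $0\le g\le1$ for $\omega\ge-1$, and $g\le e^{-c\delta^2}$ on $\mathfrak S$. We have
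$$\frac1{\omega-z}=t\bar h\sum_{l<k}g^l+\frac{g^k}{\omega-z}.$$
By (11), the first term contributes at most $C^k\Delta_i$. Also by (11),
$$\|U_ig(H)^k\|^2\le3e^{-2c\delta^2k}+C^k\Delta_i.$$
So the second term, evaluated at $H$ or integrated against $\nu_i$, contributes at most $C(e^{-c\delta^2k}+C^k\Delta_i^{1/2})/|\operatorname{Im}z|$. Take $k=\lfloor c'\log(1/\Delta_i)\rfloor$ with $c'$ small.

(b) In the variable $t$, the sets $\mathfrak S$ and $\{\operatorname{dist}(\cdot,\mathfrak S)>\delta/2\}$ are $c\delta$ apart. So there is a Bernstein polynomial $f\ge0$ on $[0,1]$, of degree at most $C/\delta^2$, with $f\le1/2$ on the first set, $f\ge1$ on the second, and $|f|\le C^{1/\delta^2}$. By (11),
$$\|U_i\Pi_{\delta/2}\|^2\le\|U_if(H)^kU_i\|\le3\cdot2^{-k}+C^{k/\delta^2}\Delta_i.$$
Take $k=\lfloor c'\delta^2\log(1/\Delta_i)\rfloor$. In both parts, let $k\to\infty$ if $\Delta_i=0$. ∎

## 6. Proof of Theorem 1

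Put $N(s)=\mathbb E\operatorname{Tr}(H+2)\Pi_s\le4d$. Since $H\succeq-1$, it suffices to bound $N(\delta)$. Fix $\delta/2\le s<s+\epsilon\le\delta$, and write $\Pi=\Pi_s$.

We have $H+3\preceq9+(H+2)\Pi$. Integrating out the $Z_i'$, we obtain for $\|Y\|\le1$
$$\sum_i\mathbb E\|\Pi YU_i\|_2^2\le\mathbb E\operatorname{Tr}\Pi Y(H+3)Y^*\le10N(s).\tag{12}$$

**A test function.** Choose a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ within distance $s+\epsilon/3$ of $\mathfrak S$ and vanishes beyond distance $s+\epsilon$, with $|\chi^{(k)}|\le C\epsilon^{-k}$ for $k\le3$. Let $\varpi$ be a fixed smooth cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
$$\tilde\chi(x+i\eta)=\varpi(\eta)\big(\chi(x)+i\eta\chi'(x)-\tfrac12\eta^2\chi''(x)\big),\qquad
\Lambda(F)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde\chi(z)\,(z+2)F(z)\,dx\,d\eta.$$
Then $|\bar\partial\tilde\chi|\le C\epsilon^{-3}\eta^2$. On the support of $\bar\partial\tilde\chi$ we have $|z|\le10$ and $\operatorname{dist}(z,\mathfrak S)\ge\delta/2$.

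The Helffer–Sjöstrand formula gives $\Lambda((\omega-z)^{-1})=(\omega+2)\chi(\omega)$. The root compression of $\mathbf H$ is $\mathbb EH$. Therefore
$$\Lambda(\operatorname{Tr}M-\mathbb E\operatorname{Tr}G)=\mathbb E\operatorname{Tr}(H+2)(1-\chi(H))\ge N(s+\epsilon).\tag{13}$$

**Only outliers contribute.** By locality, the $i$-th trace in (6) is a sum of two terms of the form $\operatorname{Tr}[a\mathcal Aa'\mathcal B]$, where
$$\mathcal A=U_iR_i'U_i,\qquad\mathcal B=U_iR_iYU_i,\qquad Y\in\{1,L(z)\}.$$
The matrices $a,a',Y$ are holomorphic off $\mathfrak S$, and have norm at most $C\delta^{-C}$ on the support of $\bar\partial\tilde\chi$. At infinity, $\|a\|\|a'\|\|Y\|=O(1/|z|)$, because $\dot S_i=O(|z|^{-2})$ and $L=O(1/|z|)$.

Remove the outliers by setting
$$\mathcal A^\circ=\mathcal A-U_i\Pi^{(i)}G^{(i)}U_i,\qquad\mathcal B^\circ=\mathcal B-U_i\Pi GYU_i.$$
The function $F^\circ=\operatorname{Tr}[a\mathcal A^\circ a'\mathcal B^\circ]$ is holomorphic off $\{x\in\mathbb R:\operatorname{dist}(x,\mathfrak S)\le s\}$, and $\tilde\chi=1$ near that set. Also $F^\circ=O(|z|^{-3})$. Stokes' theorem for $(\tilde\chi-1)(z+2)F^\circ$ on large discs shows that $\Lambda(F^\circ)=0$.

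To bound the remainder at a fixed $z$, rescale $Y$ to have norm at most $1$. This costs a factor $C\delta^{-C}$. Put
$$\rho_i=\|\Pi^{(i)}U_i\|_2^2+\|\Pi U_i\|_2^2+\|\Pi YU_i\|_2^2\le9.$$
Both $\|\mathcal A-\mathcal A^\circ\|_2$ and $\|\mathcal B-\mathcal B^\circ\|_2$ are at most $\rho_i/|\eta|$. By Lemma 9, both $\|\mathcal B\|_2$ and $\|\mathcal A^\circ\|_2$ are at most $C(\Delta_i+\Delta_i')^\theta/|\eta|$, where $\Delta_i'$ is $\Delta_i$ after the $i$-th exchange. Hence
$$\big|\operatorname{Tr}[a\mathcal Aa'\mathcal B]-F^\circ\big|\le C\delta^{-C}\eta^{-2}\rho_i(\Delta_i+\Delta_i')^\theta.$$
By (12) and exchangeability, $\sum_i\mathbb E\rho_i\le30N(s)$. Apply Hölder's inequality with exponent $p=2q/\theta$, use (10), and integrate over $z$. With (6) and (13), this gives
$$N(s+\epsilon)\le C\delta^{-C}\epsilon^{-3}\,N(s)^{1-1/p}\,(\Theta')^{1/p}.\tag{14}$$

**Iteration.** We may assume $N(\delta)>0$, and hence $\Theta'>0$. Put $r=1-1/p$, $s_0=\delta$ and $s_{k+1}=s_k-\delta r^k/(2p)$, so that $s_k\ge\delta/2$. The numbers $l_k=\log(N(s_k)/\Theta')$ are bounded above, and (14) says
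$$l_k\le\log(C\delta^{-C}p^3)+3k\log(1/r)+r\,l_{k+1}.$$
Iterating gives $l_0\le p\log(C\delta^{-C}p^3)+3p$. Since $p=Cq/\delta^2$, we conclude that
$$N(\delta)\le(q/\delta)^{Cq/\delta^2}\Theta_q.\tag{15}$$
This proves Theorem 1. ∎

## 7. Proof of Theorem 2

Constants now depend on $q$ and $\delta$. If $\lambda\notin[-1,5]$, then $M(\lambda)$ and all $m_i(\lambda)$ are definite of the same sign, and the claim follows from Theorem 1. So let $\lambda\in[-1,5]$. Evaluate $M,m_i,S_i,V_i$ at $\lambda$, and put $\iota_i=n_+(m_i)-n_+(M)$.

For $I\subset[n]$ define
$$H_I=B+\sum_{j\notin I}S_j+\sum_{i\in I}Z_i.$$
After division by $2+1/\delta$, this model satisfies (A), with coherence at most $\bar\Theta_q$. By (4), its free resolvent $\mathbf G$ at $\lambda$ has norm at most $1/\delta$, and it has the same $M$ and $m_i$ ($i\in I$) at $\lambda$ as the full model.

Let $P_0$ be the projection onto the root. The inverse of $\mathbf H_I^\perp-\lambda$ is $\mathbf G-\mathbf GP_0M^{-1}P_0\mathbf G$, which has norm at most $C$. So $\operatorname{dist}(\lambda,\mathfrak S_I)\ge\delta'$ for some $\delta'>0$ depending only on $\delta$. All earlier estimates thus apply to $H_I$, uniformly in $I$.

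Let $f$ be $0$ below $\lambda-\epsilon$, be $1$ above $\lambda+\epsilon$, and be linear in between, where $\epsilon=\epsilon(\delta)$ is small. Put $\Phi_I=\operatorname{Tr}f(H_I)-\sum_{i\in I}\iota_i$. We claim that
$$\sum_{i\in I}\mathbb E(\Phi_I-\Phi_{I\setminus i})^2\le C\bar\Theta_q.\tag{16}$$

By Lidskii's inequality, $\operatorname{Tr}f$ is $C$-Lipschitz in trace norm. We have $H_{I\setminus i}=H_I-V_i$ and $\|V_i\|_1\le C$. Also $\iota_i=\operatorname{Tr}f(\lambda+M^{-1}+V_i)-\operatorname{Tr}f(\lambda+M^{-1})$. So each difference in (16) is at most $C$ in modulus.

Write $V_i=U_iaU_i$ with $a$ Hermitian. For an invertible Hermitian $\mathsf K$ and a matrix $U$ with $d$ columns,
$$n_+(\mathsf K-UaU^*)+d=n_+(\mathsf K)+n_-\begin{pmatrix}g&1\\1&a\end{pmatrix},\qquad g=U^*\mathsf K^{-1}U.\tag{17}$$
This follows by taking Schur complements in two ways in
$$\begin{pmatrix}\mathsf K&U&0\\U^*&0&-1\\0&-1&-a\end{pmatrix}.$$
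The last matrix in (17) is invertible exactly when $1-ag$ is. We use (17) twice.

First take $\mathsf K=m_i^{-1}$ and $U=U_i$. Then $g$ equals $g_0=U_im_iU_i$, and $n_+$ drops by $\iota_i$. The inverse $(1-ag_0)^{-1}=1+aU_iMU_i$ has norm at most $C$.

Next let $\Pi=\Pi_{\delta'/2}$ for the model $H_I$. Take $\mathsf K$ to be $H_I-\lambda$ on the range of $1-\Pi$, and $U=(1-\Pi)U_i$. Call the resulting matrix $g_1$. Comparing with $z=\lambda+i\eta$ and using Lemma 9,
$$\|g_1-g_0\|\le C\eta+C\Delta_i^\theta/\eta\qquad(0<\eta\le1).$$
So if $\Delta_i\le c$, then $1-ag$ has a bounded inverse along the segment from $g_0$ to $g_1$. In that case $n_+$ again drops by $\iota_i$. By the Woodbury formula, $\mathsf K-UaU^*$ also has a bounded inverse.

Put $\tilde V_i=(1-\Pi)V_i(1-\Pi)$. For small $\epsilon$ and $\Delta_i\le c$, we have shown that
$$\operatorname{Tr}f(H_I)-\operatorname{Tr}f(H_I-\tilde V_i)=\iota_i.$$
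Since $\|V_i-\tilde V_i\|_1\le C\|\Pi U_i\|_2$, it follows that
$$|\Phi_I-\Phi_{I\setminus i}|\le C\|\Pi U_i\|_2+C\,1_{\Delta_i>c}.$$
Now (10), (12) and (15) give (16).

The variable $\Phi_{I\setminus i}$ does not depend on $Z_i$. So (16) and the Efron–Stein inequality give $\operatorname{Var}\Phi_I\le C\bar\Theta_q$. By Theorem 1, $\Phi_I$ equals the integer $n_+(H_I-\lambda)-\sum_{i\in I}\iota_i$, except with probability $C\bar\Theta_q$. Hence there is a deterministic integer $k_I$ with $\mathbb P(\Phi_I\ne k_I)\le C\bar\Theta_q$.

We may assume $\bar\Theta_q$ is small, since otherwise the theorem is trivial. Then (16) forces $k_I=k_{I\setminus i}$ for all $I$ and $i\in I$. Therefore $k_{[n]}=k_\emptyset=n_+(M)$. ∎

## 8. Proof of Theorem 3

Rescale so that (A) holds with $Z_i=x_ix_i^*$ and $|\lambda|\le1$. Constants now depend on $K$. Condition (W) gives $\bar\Theta_q\to0$ and $\kappa\to0$.

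Embed $\mathcal F$ in the full Fock space over $\bigoplus_i(\mathbb C\oplus\mathcal K_i)$. Let $\xi=(\xi_i(Z_i))_i$ be a family of matrix-valued functions. Let $\ell(\xi)$ create $\xi$ as a new first letter. Let $\mathsf m(\xi)$ multiply the first letter by $\xi$ and vanish on the root. Then
$$\ell(\xi)^*\ell(\zeta)=\sum_i\mathbb E\xi_i^*\zeta_i,\qquad\mathsf m(\xi)\ell(\zeta)=\ell(\xi\zeta).$$
Define
$$\hat H=B+\sum_i\bar Z_i+\ell(Z)+\ell(Z)^*+\mathsf m(Z).$$
Compare this term by term with (3), on a unit vector $w\in\mathbb C^d\otimes\mathcal F$.

* The first terms differ by $\sum_i\bar Z_iQ_iw$, of norm at most $\kappa$.
* The creation terms differ by a vector of squared norm at most $\sum_i\|\bar Z_iw\|^2+\kappa\sum_i\|Q_iw\|^2\le2\kappa$.
* The annihilation terms agree.
* The last terms differ by the constant component of the first letter, of norm at most $\sqrt\kappa$.

Thus $\|(\hat H-\mathbf H)w\|\le4\sqrt\kappa$.

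Put $\mathcal D=M_0^{-1}+\mathsf m(Z)$ and $\mathcal L=\ell(M_0t)$. Then $\mathcal D\mathcal L=\ell(Z)$ and $\mathcal L^*\mathcal D\mathcal L=\sum_i\mathbb E(Z_i-t_i)$. The first condition in (1) gives, in operator norm,
$$(1+\mathcal L)^*\,\mathcal D\,(1+\mathcal L)=\hat H-\lambda+o(1).$$
The inverse $\mathcal D^{-1}=M_0-M_0\mathsf m(t)M_0$ is bounded. The second condition in (1) says $\mathcal L^*P\mathcal L\preceq(1-1/K)P$. So $\|\mathcal L^k\|$ decays geometrically, and $\|(1+\mathcal L)^{-1}\|\le C$.

The left side therefore has a bounded inverse. Its root compression is $M_0$, because $\mathcal L^*$ vanishes on the root. It follows that
$$\operatorname{dist}(\lambda,\operatorname{sp}\mathbf H)\ge c,\qquad\|M(\lambda)-M_0\|\to0.$$
Since $\kappa\to0$, we also have $\operatorname{dist}(\lambda,\mathfrak S)\ge c/2$ for large $n$. Theorem 1 now gives the gap.

Next, $\|S_i(\lambda)\|\le C\kappa$, so $m_i(\lambda)^{-1}=M_0^{-1}+x_ix_i^*+o(1)$ uniformly, with bounded inverse. Adding $x_ix_i^*$ raises $n_+(M_0^{-1})$ by $0$ or $1$, and multiplies the determinant by $1+x_i^*M_0x_i$. Hence $\iota_i=1\{1+x_i^*M_0x_i<0\}$ for large $n$. Theorem 2 gives the count.

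Finally, adjoin the deterministic summand $Z_0=uu^*$, subtract it from $B$, and rescale. Up to scale, this changes neither $H$ nor $\mathbf H$. We have $m_0=M$, and still $\bar\Theta_q\to0$. Apply (10) and Lemma 9(a) with $i=0$ and $Y=vu^*$. They give $u^*(G-M)v\to0$ in probability at $z=\lambda+i\eta$, for each fixed $\eta\in(0,1]$. The gap allows us to let $\eta\to0$. ∎

## 9. Proofs of the corollaries

### Corollary 4

Let $x_i=h(|X_i|^2/n)\,X_i/\sqrt n$, where $0\le h\le1$ equals $1$ near $y$ and is chosen so that $|x_i|$ is bounded. Then (W) holds. The matrix $H_h=\sum_ix_ix_i^*$ satisfies $H_h\preceq H$ and $\operatorname{rank}(H-H_h)=o_{\mathbb P}(n)$. If $F$ is bounded and continuous at $y$, Cauchy–Schwarz gives
$$\Big\|\sum_i\mathbb E\,F(|x_i|^2)\,x_ix_i^*-F(y)\Big\|\to0.$$

Let $s\ne0$ satisfy $|s-y|>\sqrt y$, and suppose the possible values of $|x_i|^2$ stay away from $s$. Take
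$$M_0=-1/s,\qquad P=1,\qquad\lambda=\psi(s):=s+\frac s{s-y}.$$
The two sums in (1) tend to $s/(s-y)$ and $y/(s-y)^2<1$. So Theorem 3 applies. Note that $\psi$ is increasing where $|s-y|>\sqrt y$, and $\psi(y\pm\sqrt y)=(1\pm\sqrt y)^2$.

Taking $s$ very negative gives $\frac1d\operatorname{Tr}(H_h-\psi(s))^{-1}\to-1/s$ in probability. This is the Marchenko–Pastur Stieltjes transform at $\psi(s)$. So $H_h$, and hence $H$, obeys the Marchenko–Pastur law. It remains to decide whether eigenvalues lie beyond the edges.

If $y<1$ and $s<y-\sqrt y$, Theorem 3 gives $H\succeq H_h\succ\psi(s)$ with probability tending to one. This proves part 1.

If $s>y+\sqrt y$, Theorem 3 says that with probability tending to one, $H_h$ has exactly $\#\{i:|x_i|^2>s\}$ eigenvalues above $\psi(s)$.

Suppose the condition in part 2 holds. Take $h=1_{[0,s']}$ with $y+\sqrt y<s'<s$. Then $H=H_h\preceq\psi(s)$ with probability tending to one. Now let $s\downarrow y+\sqrt y$.

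Suppose the condition fails. Then there are $s''>s>s'>y+\sqrt y$ such that $\mathbb P(\max_i|X_i|^2/n>s'')$ does not tend to zero. Take $h=1$ on $[0,s']$, $h=0$ on $(s',s'']$, and $h(r)=\sqrt{s''/r}$ for $r>s''$. Then $\mathbb P(\lambda_{\max}(H)>\psi(s))$ does not tend to zero, while $\psi(s)>(1+\sqrt y)^2$. ∎

### Corollary 5

Choose $\epsilon_n\to0$ slowly. Let $x_i$ be the $i$-th column of $X$, replaced by zero if either of its errors in (2) exceeds $\epsilon_n$. With probability tending to one, no column is replaced.

The case $k=2$ of (2) shows that $|x_i|$ is bounded. So (W) holds for a large fixed $q$. By Cauchy–Schwarz, $\sum_i\mathbb Ex_ix_i^*=\Sigma_A+o(1)$. The columns of $A$ tend to zero uniformly, so every retained column satisfies
$$x_i^*(\Sigma_A-\gamma)^{-k}x_i=\tfrac1n\operatorname{Tr}\Sigma_A(\Sigma_A-\gamma)^{-k}+o(1),\qquad k=1,2.$$
We have
$$\varphi'(\gamma)=1-\tfrac1n\operatorname{Tr}\Sigma_A^2(\Sigma_A-\gamma)^{-2},\qquad\frac\lambda\gamma=\varphi'(\gamma)+\tfrac\gamma n\operatorname{Tr}\Sigma_A(\Sigma_A-\gamma)^{-2}\ge c.$$

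Take $M_0=\frac\gamma\lambda(\Sigma_A-\gamma)^{-1}$ and $P=\Sigma_A+\epsilon$, with $\epsilon>0$ small and fixed. For retained columns,
$$1+x_i^*M_0x_i=\frac\gamma\lambda+o(1),\qquad t_iM_0PM_0t_i=\big(1-\varphi'(\gamma)+O(\epsilon)+o(1)\big)x_ix_i^*.$$
Both conditions in (1) follow. Theorem 3 gives every claim except the last.

For the last claim, append the row $\epsilon b^*$ to $A$ and a zero row to the noise. This perturbs $\Sigma_A\oplus0$ by a matrix of rank at most $2$ and norm $O(\epsilon)$. The hypotheses persist for small $\epsilon$, since $\max_i|u^*w_i|/\sqrt n\to0$ in probability for deterministic unit $u$. The value $\varphi(\gamma)$ changes by $O(1/n)$.

Compare the new corner entries of the resolvent and of $M_0$. By the Schur complement formula, their reciprocals satisfy
$$-\lambda-\lambda\epsilon^2\,b^*(X^*X-\lambda)^{-1}b=\tfrac\lambda\gamma\big(\epsilon^2-\gamma-\epsilon^2\,b^*A^*(\Sigma_A-\gamma)^{-1}Ab\big)+o_{\mathbb P}(1).$$
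This rearranges to the claim. ∎

### Corollary 6

Let $P=\operatorname{diag}(\xi_i)$ and $Q=(v_i^*v_j)_{ij}$. Both are projections, and $H$ has the same eigenvalues in $(0,1)$ as $PQP$. Replacing $P$ by $1-P$, or $Q$ by $1-Q$, preserves the hypotheses. It maps these eigenvalues by $t\mapsto1-t$ and replaces $r_\pm$ by $1-r_\mp$. So it suffices to treat the upper edge when $\alpha+\beta\le1$.

Write $\beta_n=d/n$. We have $\mathbf H=\sum_iv_iv_i^*\otimes\boldsymbol\xi_i$, where the $\boldsymbol\xi_i$ are free projections of trace $\alpha$. Expand the root compression of $\mathbf H^k$ in their free cumulants $\varkappa_\pi$. Remove interval blocks one at a time, using $\sum_i(v_iv_i^*)^l=\beta_n^{l-1}$. The result is the scalar
$$\sum_{\pi\in NC(k)}\varkappa_\pi\,\beta_n^{\,k-|\pi|}.$$
By the free compression formula [17, Lecture 14], this is the $k$-th moment of a projection of trace $\alpha$ compressed by a free projection of trace $\beta_n$.

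That distribution is Wachter's law [18, Example 3.6.7]. It has positive density between $r_-(\alpha,\beta_n)$ and $r_+(\alpha,\beta_n)$. Its only other mass is an atom at $0$ if $\alpha<\beta_n$, and an atom at $1$ if $\alpha+\beta_n>1$. The free product trace is faithful, so $\operatorname{sp}\mathbf H$ is the support of this law. Since $r_+=1$ when $\alpha+\beta=1$, we get $\max\mathfrak S\to r_+$.

As $M(z)$ is scalar, $\Theta_q\le n^2\mu^q$. Theorem 1 with $q=\log n$ gives $\lambda_{\max}(H)\le r_++o_{\mathbb P}(1)$.

Conversely, for $z\in\Gamma$, Lemma 8 with the same $q$ gives
$$|\mathbb E\operatorname{Tr}G-\operatorname{Tr}M|=\Big|\sum_i\mathbb E\,v_i^*R_iv_i\Big|\le\alpha^{-1}\sum_i\mathbb E\|U_iR_iU_i\|_2=o(n).$$
By Efron–Stein, $\operatorname{Var}\operatorname{Tr}G=O(n)$. So the spectral distribution of $H$ converges in probability to Wachter's law. Hence $H$ has eigenvalues in $(0,1)$ within $o_{\mathbb P}(1)$ of $r_+$. ∎
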